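# A short proof of the Chen–Li–Tan correspondence for toroidal extended affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Tan identified the restricted modules of the nullity-2 toroidal extended affine Lie algebra with the φ-coordinated modules of a vertex algebra, and the integrable ones with those of a quotient. We give a short, self-contained proof of the full theorem. All vertex operators on the module are written down at once by the substitution $x_i=x\mathrm e^{z_i}$.

## 1. Introduction

**Previous work.** The theorem, stated in §2, is the main correspondence theorem of [CLT, §4.3]. Its proof there has three ingredients.

1. Two tables of commutators are computed and compared. Chen, Li and Yu [CLY, §2.2] later merged them into one parametrized table. Both versions need a long calculation with cubic coefficients and an identity for falling factorials.
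2. The fields on a module are shown to generate an auxiliary vertex algebra. This uses Li's general construction theorem, together with the φ-commutator formula and its converse [L, BLP]. Chen, Liao, Tan and Wang [CLTW1] extended this machinery to arbitrary Lie conformal algebras. Further generalizations, which we do not treat, are in [CTY, CLTW2].
3. Integrability is handled by quoting a criterion for $\widehat{\mathfrak{sl}}_2$ from [DLM]. That criterion rests on complete reducibility of restricted integrable modules.

**What is new.** Only the proof is new. It replaces each ingredient by a direct argument.

1. The two Lie algebras are one construction carried out in two frames. A three-case coboundary check replaces the tables (§3).
2. The module structure is given by the closed formula
$$Y_W\big(a_1(z_1)\cdots a_n(z_n)\mathbf 1,\,x\big)=a_1[x\mathrm e^{z_1}]\cdots a_n[x\mathrm e^{z_n}].$$
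It is well defined because $1/(1-\mathrm e^{-z})-1/z$ is regular at $0$. It is associative because $\mathrm e^{y+z}=\mathrm e^y\mathrm e^z$. No auxiliary vertex algebra is needed (§4).
3. The integrability criterion follows from a single $\mathfrak{sl}_2$-triple, with no structure theory of affine Lie algebras (§5).

We quote no result about φ-coordinated modules or integrable modules. Besides the PBW theorem, we use only these textbook facts [K, Ch. 4].

* *Existence theorem.* Suppose that $V$ is generated from a vector $\mathbf 1$ by the modes of mutually local fields $a(z)$, with $a(z)\mathbf 1\in V[[z]]$ and the $a(-1)\mathbf 1$ linearly independent. Suppose that an operator $T$ satisfies $T\mathbf 1=0$ and $[T,a(z)]=\partial_za(z)$. Then $V$ has a unique vertex algebra structure with vacuum $\mathbf 1$, translation operator $T$, and $Y(a(-1)\mathbf 1,z)=a(z)$.
* In a vertex algebra, $Y(u,z)\mathbf 1=\mathrm e^{zT}u$, and skew-symmetry holds: $Y(u,z)v=\mathrm e^{zT}Y(v,-z)u$.

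**Borrowed ideas.** Building vertex operators from products of generating fields is a known method for ordinary vertex algebras [G, H], and (10) below is proved by Goddard's uniqueness argument. The correction term $\beta$ in §3 appears in Billig's fields [Bi]. The argument of §5 is in the spirit of the proof of propagation of vacua [Be].

## 2. The theorem

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra over $\mathbb C$. Normalize its invariant form so that $(\alpha|\alpha)=2$ for long roots. Fix $\mu,\ell\in\mathbb C$ and put
$$R=\mathbb C[t^{\pm1},s^{\pm1}],\quad d_0=t\partial_t,\quad d_1=s\partial_s,\quad k_0=\frac{\mathrm dt}t,\quad k_1=\frac{\mathrm ds}s,\quad \mathcal K=\Omega^1_R/\mathrm dR .$$
The full toroidal Lie algebra is $(R\otimes\mathfrak g)\oplus\mathcal K\oplus\operatorname{Der}R$. Here $\mathcal K$ commutes with $(R\otimes\mathfrak g)\oplus\mathcal K$, and
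$$\begin{gathered}
{}[F\otimes u,G\otimes v]=FG\otimes[u,v]+(u|v)\,G\,\mathrm dF,\qquad [X,G\otimes v]=X(G)\otimes v,\\
[X,\eta]=L_X\eta\quad(\eta\in\mathcal K),\qquad [X,Y]=[X,Y]_{\rm Der}+\mu\,\tau(X,Y).
\end{gathered}\tag{1}$$
In these formulas $L_X$ is the Lie derivative, and for $X=\sum X^id_i$ and $Y=\sum Y^jd_j$,
$$\tau(X,Y)=\sum_{i,j}d_j(X^i)\,\mathrm d\big(d_i(Y^j)\big).\tag{2}$$

Let $\mathcal A=(\mathbb C[s^{\pm1}]\otimes\mathfrak g)\oplus\mathbb Ck_1\oplus\mathbb Cd_1\oplus\bigoplus_{m\ne0}(\mathbb CK_m\oplus\mathbb CD_m)$. For $a\in\mathcal A$ and $n\in\mathbb Z$, define the following elements, linear in $a$.

| $a$ | $a[n]$ | $a(n)$ |
|---|---|---|
| $s^m\otimes u,\ k_1,\ d_1$ | $t^na$ | $t^na$ |
| $K_m$ | $\frac1m t^ns^mk_0$ | $\frac1m t^{n+1}s^mk_0$ |
| $D_m$ | $t^ns^m(nd_1-md_0)$ | $t^{n-1}s^m\big(nd_1-md_0+\mu m(n-\frac12)k_0\big)$ |

Let $\mathcal L^1$ be the span of $k_0$ and the $a[n]$, and let $\mathcal L^0$ be the span of $k_0$ and the $a(n)$. These are the Lie algebras $\widehat{\mathfrak t}(\mathfrak g,\mu)$ and $\widehat{\mathfrak t}(\mathfrak g,\mu)^o$ of [CLT]. When $a$ runs over a basis of $\mathcal A$, both spanning sets are bases, because the only relations in $\mathcal K$ are $t^ns^m(nk_0+mk_1)=0$. Put
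$$a[x]=\sum_n a[n]x^{-n},\qquad a(z)=\sum_n a(n)z^{-n-1}.$$

An $\mathcal L^1$-module $W$ is *restricted of level $\ell$* if $k_0$ acts as $\ell$ and $a[x]w\in W((x))$ for all $a,w$. It is *integrable* if $t^ns^m\otimes\mathfrak g_\alpha$ acts locally nilpotently for all $n,m$ and all roots $\alpha$.

Let $V$ be the $\mathcal L^0$-module generated by $\mathbf 1$ with the relations $k_0\mathbf 1=\ell\mathbf 1$ and $a(n)\mathbf 1=0$ for $n\ge0$. We write $a$ also for the vector $a(-1)\mathbf 1$. Then $V$ is a vertex algebra with $Y(a,z)=a(z)$ (see §3).

Put $\ell_\alpha=2\ell/(\alpha|\alpha)$. For $\ell\in\mathbb N=\{0,1,\dots\}$, let $J\subset V$ be the $\mathcal L^0$-submodule generated by all $e(-1)^{\ell_\alpha+1}\mathbf 1$ with $e\in s^m\otimes\mathfrak g_\alpha$. It is an ideal (see §5), and we set $V^{\rm int}=V/J$.

Write $W((x_1,\dots,x_n))=W[[x_1,\dots,x_n]][x_1^{-1},\dots,x_n^{-1}]$ and
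$$\mathcal E=\operatorname{Hom}(W,W((x))),\qquad \mathcal E_n=\operatorname{Hom}(W,W((x_1,\dots,x_n))).$$
A *φ-coordinated $V$-module* is a space $W$ with a linear map $Y_W(\cdot,x):V\to\mathcal E$ such that $Y_W(\mathbf 1,x)=1$ and, for all $u,v\in V$, there is $r\in\mathbb N$ with
$$\begin{gathered}(x_1-x_2)^rY_W(u,x_1)Y_W(v,x_2)\in\mathcal E_2,\\
\big((x_1-x_2)^rY_W(u,x_1)Y_W(v,x_2)\big)\big|_{x_1=x_2\mathrm e^y}=(x_2\mathrm e^y-x_2)^r\,Y_W(Y(u,y)v,x_2).\end{gathered}\tag{3}$$

**Theorem** (Chen–Li–Tan).

**(a)** *Every restricted $\mathcal L^1$-module $W$ of level $\ell$ has a unique φ-coordinated $V$-module structure with $Y_W(a,x)=a[x]$ for $a\in\mathcal A$.*

**(b)** *The same formula makes every φ-coordinated $V$-module a restricted $\mathcal L^1$-module of level $\ell$.*

**(c)** *If a nonzero restricted module of level $\ell$ is integrable, then $\ell\in\mathbb N$. For $\ell\in\mathbb N$, the integrable restricted modules of level $\ell$ correspond exactly to the φ-coordinated $V^{\rm int}$-modules.*

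## 3. One Lie algebra in two frames

For $\epsilon\in\{0,1\}$ put $\partial=t^\epsilon\partial_t$ and $\omega=t^{-\epsilon}\mathrm dt$. The commuting frame $(\partial,d_1)$ is dual to $(\omega,k_1)$. Define $\tau_\epsilon$ by (2), using this frame in place of $(d_0,d_1)$. Thus $\tau_1=\tau$.

Define a linear map $\beta:\operatorname{Der}R\to\mathcal K$ by
$$\beta(t^is^md_0)=-(i+\tfrac12)t^is^mk_0,\qquad \beta(Rd_1)=0.$$
Put $\hat X=X$ if $\epsilon=1$, and $\hat X=X+\mu\beta(X)$ if $\epsilon=0$.

**Lemma 1.** $[\hat X,\hat Y]=\widehat{[X,Y]_{\rm Der}}+\mu\,\tau_\epsilon(X,Y)$.

*Proof.* For $\epsilon=1$ this is (1). For $\epsilon=0$ we need
$$\tau_0(X,Y)-\tau_1(X,Y)=L_X\beta(Y)-L_Y\beta(X)-\beta([X,Y]_{\rm Der}).$$
Both sides are skew, since $F\,\mathrm dG=-G\,\mathrm dF$ in $\mathcal K$. Take $F=t^is^m$ and $G=t^js^n$, and note that $Fd_0=tF\partial_t$.

* For $X=Fd_1$, $Y=Gd_1$, both sides vanish.
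* For $X=Fd_0$, $Y=Gd_1$, the left side is $mj\,(tF\,\mathrm d(t^{-1}G)-F\,\mathrm dG)$. The right side is $\big(m(i+\frac12)-m(i+j+\frac12)\big)FGk_0$. Both equal $-mjFGk_0$.
* For $X=Fd_0$, $Y=Gd_0$, the left side is $((i+1)(j+1)-ij)F\,\mathrm dG$. The right side is
$$-(j+\tfrac12)(jFGk_0+G\,\mathrm dF)+(i+\tfrac12)(iFGk_0+F\,\mathrm dG)+(j-i)(i+j+\tfrac12)FGk_0 .$$
Both equal $(i+j+1)F\,\mathrm dG$. ∎

Let $C=\mathbb C[T]\otimes(\mathcal A\oplus\mathbb C\kappa)$, where $T$ and $\kappa$ are new symbols. For $F\in R$ put $H_F=\partial(F)d_1-d_1(F)\partial$. For $f\in\mathbb C[t^{\pm1}]$ write $f'=\partial f$, and define $a\{f\}$, linearly in $a\in C$, by
$$a\{f\}=fa\quad(a=s^m\otimes u,\ k_1,\ d_1),\qquad K_m\{f\}=\tfrac1mfs^m\omega,\qquad D_m\{f\}=\hat H_{fs^m},$$
$$\kappa\{f\}=f\omega,\qquad (Ta)\{f\}=-a\{f'\}.$$
For $a\in\mathcal A$, the element $a\{t^n\}$ is $a(n)$ when $\epsilon=0$ and $a[n]$ when $\epsilon=1$. We use this to define $a(n)$ and $a[n]$ for all $a\in C$. Then
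$$\kappa(z)=\kappa[x]=k_0,\qquad (Ta)(z)=\partial_za(z),\qquad (Ta)[x]=x\partial_xa[x].\tag{4}$$

**Lemma 2.** *For $a,b\in C$ there are finitely many $c_j\in C$, independent of $\epsilon,f,g$, such that*
$$[a\{f\},b\{g\}]=\sum_{j\ge0}\tfrac1{j!}\,c_j\{f^{(j)}g\}.$$

*Proof.* We have $f^{(i)}g^{(r+1)}=(f^{(i)}g^{(r)})'-f^{(i+1)}g^{(r)}$. So it suffices to write the bracket, independently of $\epsilon$, as a sum of terms $c\{h\}$ with $h=f^{(i)}g^{(r)}$. We may take $a$ and $b$ among the listed generators.

In $\operatorname{Der}R$,
$$[H_{fs^m},H_{gs^n}]=H_{(nf'g-mfg')s^{m+n}},\qquad[fd_1,H_{gs^n}]=nH_{fgs^n},\qquad[fd_1,gd_1]=0.$$
The lifts of these have the required form, because $\hat H_{hs^p}$ is $D_p\{h\}$ for $p\ne0$ and $d_1\{h'\}$ for $p=0$.

By Lemma 1, all other terms are given by (1), with $\tau_\epsilon$ in place of $\tau$. For $X=X^0\partial+X^1d_1$, they are evaluated by the Leibniz rule and
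$$\mathrm dF=\partial(F)\omega+d_1(F)k_1,\qquad L_X\omega=\mathrm dX^0,\qquad L_Xk_1=\mathrm dX^1\qquad\text{in }\Omega^1_R.$$
These rules do not involve $\epsilon$. The result is therefore an $\epsilon$-independent combination of terms $hs^p\otimes u$, $hs^p\omega$ and $hs^pk_1$. The first is $(s^p\otimes u)\{h\}$. For $p=0$ the other two are $\kappa\{h\}$ and $k_1\{h\}$. For $p\ne0$ they are $pK_p\{h\}$ and $-K_p\{h'\}$, since $\mathrm d(hs^p)=0$ in $\mathcal K$. ∎

Let $\iota$ denote expansion in nonnegative powers of the second variable, and $\iota'$ expansion in nonnegative powers of the first. Put
$$p_j(x_1,x_2)=\frac1{j!}(x_2\partial_{x_2})^j\frac{x_1}{x_1-x_2},\qquad\text{so that}\qquad(\iota-\iota')p_j=\sum_{m\in\mathbb Z}\frac{m^j}{j!}\Big(\frac{x_2}{x_1}\Big)^m.$$
Taking $f$ and $g$ to be monomials in Lemma 2 gives, **with the same $c_j$**,
$$[a(z_1),b(z_2)]=\sum_jc_j(z_2)\,(\iota-\iota')(z_1-z_2)^{-j-1},\tag{5}$$
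$$[a[x_1],b[x_2]]=\sum_jc_j[x_2]\,(\iota-\iota')p_j(x_1,x_2).\tag{6}$$
In particular both families of series are local.

For $\epsilon=0$, Lemma 2 also shows that the $a(n)$ with $n\ge0$ span a subalgebra, and that $a\{f\}\mapsto-a\{f'\}$ is a derivation of $\mathcal L^0$. This derivation preserves the subalgebra and kills $k_0$, so it induces an operator $T$ on $V$. By PBW and the existence theorem, $V$ is a vertex algebra. By (5), $a(j)b=c_j$ in $V$ for $j\ge 0$.

## 4. The correspondence

A superscript $\circ$ denotes localization at all differences of variables. Let $\iota$ expand $(x_i-x_j)^{-1}$, for $i<j$, in nonnegative powers of $x_j$. For any vector space $U$, it embeds $U((x_1,\dots,x_n))^\circ$ in $U((x_1))\cdots((x_n))$, which is a vector space over the field $\mathbb C((x_1))\cdots((x_n))$. We use the same notation for the variables $z_i$.

The difference $x\mathrm e^{z_i}-x\mathrm e^{z_j}$ is $z_i-z_j$ times a unit. So the substitution $x_i=x\mathrm e^{z_i}$ defines a map
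$$\sigma:\mathcal E_n^\circ\to\mathcal E[[z_1,\dots,z_n]]^\circ,$$
which turns $x_i\partial_{x_i}$ into $\partial_{z_i}$. The link between (5) and (6) is
$$\sigma p_j=\frac1{j!}\partial_{z_2}^j\frac1{1-\mathrm e^{z_2-z_1}}\ \in\ (z_1-z_2)^{-j-1}+\mathbb C[[z_1-z_2]].\tag{7}$$

### Proof of (a)

Uniqueness is clear, since (3) determines $Y_W(a(n)v,x)$ from $a[x]$ and $Y_W(v,x)$.

**Step 1: the formula.** Given $a_1,\dots,a_n\in C$, take $r$ large and put
$$P=\prod_{i<j}(x_i/x_j-1)^r,\qquad A[x_1,\dots,x_n]=P\,a_1[x_1]\cdots a_n[x_n].$$
By locality the fields in $A$ may be reordered. Moving each in turn to the right shows that $A\in\mathcal E_n$. Set
$$\langle a_1[x_1]\cdots a_n[x_n]\rangle=P^{-1}A\in\mathcal E_n^\circ.$$
This element depends neither on $r$ nor on the order of the fields, and its $\iota$-expansion is $a_1[x_1]\cdots a_n[x_n]$. Define
$$Y_W\big(a_1(z_1)\cdots a_n(z_n)\mathbf 1,x\big)=\iota\,\sigma\,\langle a_1[x_1]\cdots a_n[x_n]\rangle.\tag{8}$$
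The cases $n=0,1$ give $Y_W(\mathbf 1,x)=1$ and $Y_W(a,x)=a[x]$.

**Step 2: it is well defined.** The space $V$ is spanned by the coefficients of the multilinear expressions $a_1(z_1)\cdots a_n(z_n)\mathbf 1$. Its defining relations are:

* $\kappa(z)=\ell$ and $(Ta)(z)=\partial_za(z)$, in any position;
* the absence of negative powers of $z_n$;
* relation (5), in any two adjacent positions.

The right side of (8) satisfies the first by (4), and the second by the definition of $\iota$.

For the third, let $a=a_i$, $b=a_{i+1}$ and $p_j=p_j(x_i,x_{i+1})$. Let $\iota'$ be the expansion with the order of the variables $i$ and $i+1$ reversed. By (6),
$$Z:=a[x_i]b[x_{i+1}]-\sum_j(\iota p_j)\,c_j[x_{i+1}]=b[x_{i+1}]a[x_i]-\sum_j(\iota'p_j)\,c_j[x_{i+1}].$$
For $w\in W$, the first expression bounds the exponents of $x_{i+1}$ in $Zw$ from below. The second does the same for $x_i$.

Take $r$ large enough for the $c_j$ too, and let $P'$ be $P$ without its $(i,i+1)$ factor. The reordering argument of Step 1, with $Z$ treated as one factor, gives $P'a_1[x_1]\cdots Z\cdots a_n[x_n]\in\mathcal E_n$. Hence
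$$\langle\cdots a[x_i]b[x_{i+1}]\cdots\rangle\in\sum_jp_j\,\langle\cdots c_j[x_{i+1}]\cdots\rangle+P'^{-1}\mathcal E_n .$$
Apply $(\iota-\iota')\sigma$. The operator $\iota-\iota'$ kills every term whose denominator does not contain $z_i-z_{i+1}$. So (7) gives
$$(\iota-\iota')\sigma\langle\cdots a[x_i]b[x_{i+1}]\cdots\rangle=\sum_j\big((\iota-\iota')(z_i-z_{i+1})^{-j-1}\big)\;\iota\sigma\langle\cdots c_j[x_{i+1}]\cdots\rangle .$$
Since $\langle\cdots\rangle$ does not depend on the order of the fields, this is the third relation.

**Step 3: it satisfies (3).** Write $z=(z_1,\dots,z_n)$, and read $\mathrm e^z$ and $y+z$ componentwise. Put
$$A(z)=P(\mathrm e^z)\,a_1(z_1)\cdots a_n(z_n).$$
Reordering shows that $A(z)\in\operatorname{Hom}(V,V((z_1,\dots,z_n)))$ and $A(z)\mathbf 1\in V[[z]]$. As $P(\mathrm e^z)$ is invertible in $\mathbb C((z_1))\cdots((z_n))$, the coefficients of $A(z)\mathbf 1$ span the same space as those of $a_1(z_1)\cdots a_n(z_n)\mathbf 1$. Formula (8) now reads
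$$Y_W(A(z)\mathbf 1,x)=A[x\mathrm e^z].\tag{9}$$
In $V$ we have the parallel identity of power series in $z$,
$$Y(A(z)\mathbf 1,y)=A(y+z).\tag{10}$$

To prove (10), let $X(y)$ be a $z$-coefficient of the difference of the two sides. It kills $\mathbf 1$, since $\mathrm e^{yT}A(z)\mathbf 1=A(y+z)\mathbf 1$. It is a field local with every $b(z_0)$, as follows by induction on the degree in $z$ from
$$\prod_i(z_0-y-z_i)^{M}\,[b(z_0),A(y+z)]=0\qquad(M\gg0).$$
If $X(y)v=0$, then by locality a power of $y-z_0$ kills $X(y)b(z_0)v\in V((y))((z_0))$. So $X(y)b(z_0)v=0$. Since $\mathbf 1$ generates $V$, we get $X=0$.

Now form $B$ from a second word $b_1,\dots,b_m$ in variables $z'$, and form $AB$ from the concatenated word, all with the same $r$. Put
$$u=A(z)\mathbf 1,\qquad v=B(z')\mathbf 1,\qquad q(\xi)=\prod_{i,j}(\xi\,\mathrm e^{z_i-z_j'}-1)^r.$$
By (9) and (10),
$$q(x_1/x_2)\,Y_W(u,x_1)Y_W(v,x_2)=(AB)[x_1\mathrm e^z,x_2\mathrm e^{z'}],$$
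$$q(\mathrm e^y)\,Y_W(Y(u,y)v,x_2)=Y_W\big((AB)(y+z,z')\mathbf 1,x_2\big)=(AB)[x_2\mathrm e^{y+z},x_2\mathrm e^{z'}].$$
As a power series in $z,z'$, the factor $q(\xi)$ has constant term $(\xi-1)^{rnm}$. It is therefore invertible once $\xi-1$ is inverted.

The first line then shows that every $(z,z')$-coefficient of $Y_W(u,x_1)Y_W(v,x_2)$ lies in $\iota\mathcal E_2^\circ$. The second line shows that substituting $x_1=x_2\mathrm e^y$ in it gives the corresponding coefficient of $Y_W(Y(u,y)v,x_2)$. This is (3) for the coefficients of $u$ and $v$, and hence for all vectors by bilinearity. ∎

### Proof of (b)

We first observe that *$\sigma$ is injective on $\mathcal E_2^\circ$, and $\Phi\in\mathcal E_2$ whenever $\sigma\Phi$ has no pole*. Indeed, a nonzero $\Phi w$ can be written as $(x_1-x_2)^rF$ with $r\in\mathbb Z$, $F\in W((x_1,x_2))$ and $F(x,x)\neq0$. Its image is $(z_1-z_2)^r$ times a power series with nonzero constant term.

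Let $W$ be a φ-coordinated $V$-module. Taking $v=\mathbf 1$ in (3) gives
$$Y_W(\mathrm e^{yT}u,x)=Y_W(u,x\mathrm e^y).\tag{11}$$
For $u,v\in V$, write $Y_W(u,x_1)Y_W(v,x_2)=\iota\Phi$ and $Y_W(v,x_2)Y_W(u,x_1)=\iota'\Psi$, with $\Phi,\Psi\in\mathcal E_2^\circ$. By (3),
$$\sigma\Phi=Y_W(Y(u,z_1-z_2)v,\,x\mathrm e^{z_2}),\qquad\sigma\Psi=Y_W(Y(v,z_2-z_1)u,\,x\mathrm e^{z_1}).$$
These agree by (11) and skew-symmetry, so $\Phi=\Psi$.

Write $Y(u,z)=\sum_j u_jz^{-j-1}$. By (7), the image under $\sigma$ of $\Phi-\sum_{j\ge0}p_jY_W(u_jv,x_2)$ has no pole. So this element lies in $\mathcal E_2$ and is killed by $\iota-\iota'$. That is,
$$[Y_W(u,x_1),Y_W(v,x_2)]=\sum_{j\ge0}Y_W(u_jv,x_2)\,(\iota-\iota')p_j .\tag{12}$$

Define an action of the basis of $\mathcal L^1$ by $k_0\mapsto\ell$ and $a[x]\mapsto Y_W(a,x)$ for $a\in\mathcal A$. By (4) and (11), $a[x]$ acts as $Y_W(a,x)$ for all $a\in C$. Since $a(j)b=c_j$, equation (12) for $u=a$, $v=b$ is exactly (6). Hence $W$ is a restricted $\mathcal L^1$-module of level $\ell$. ∎

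## 5. Integrability

Fix $m\in\mathbb Z$, a root $\alpha$, and an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ for $\alpha$. Put
$$e=s^m\otimes e_\alpha,\qquad f=s^{-m}\otimes f_\alpha,\qquad h=h_\alpha+\tfrac{2m}{(\alpha|\alpha)}k_1.$$
The elements $e_i=t^ie$, $f_i=t^if$, $h_i=t^ih$ lie in both $\mathcal L^0$ and $\mathcal L^1$. At level $\ell$, (1) gives
$$[e_i,f_j]=h_{i+j}+i\delta_{i+j,0}\ell_\alpha,\quad[h_i,e_j]=2e_{i+j},\quad[h_i,f_j]=-2f_{i+j},\quad[e_i,e_j]=0.$$

We use one elementary identity. If $(E,H,F)$ is an $\mathfrak{sl}_2$-triple of operators and $Fw=0$, then
$$FE^Nw=-NE^{N-1}(H+N-1)w.\tag{13}$$
Iterating, $E^Nw=0$ implies $H(H+1)\cdots(H+N-1)w=0$. If moreover $w\ne0$ and $Hw=-\lambda w$, then the least $N$ with $E^Nw=0$ is $\lambda+1$.

Let $v_N=e_{-1}^N\mathbf 1\in V$. The relations above and (13) give
$$f_1v_N=N(\ell_\alpha-N+1)v_{N-1},\qquad f_jv_N=0\quad(j\ge2).\tag{14}$$
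For a restricted module $W$ of level $\ell$, formula (9) with $P=1$ and $z=0$ gives
$$Y_W(v_N,x)=e[x]^N.\tag{15}$$

**Lemma 3.** *Let $W\ne0$ be restricted of level $\ell$. All the $e_i$ are locally nilpotent on $W$ if and only if $\ell_\alpha\in\mathbb N$ and $e[x]^{\ell_\alpha+1}=0$.*

*Proof.* For $w\in W$, let $S$ be the commutative ring $\mathbb C[e_i:i\in\mathbb Z]/\operatorname{Ann}(w)$. Then $e[x]\in S((x))$. If $e[x]$ is nilpotent, it vanishes in the domain $(S/\mathfrak p)((x))$ for every prime $\mathfrak p$. So every $e_i$ is nilpotent in $S$. This proves "if".

Conversely, suppose the $e_i$ are locally nilpotent. Applying (13) to $(e_{-n},\,h_0-n\ell_\alpha,\,f_n)$ with $n\gg0$ shows that $W$ is spanned by eigenvectors of $h_0$. Let $w\ne0$ be one, and choose $n$ with $f_nw=f_{n-1}w=0$. Put
$$E=\sum_{j\ge0}x^je_{-n-j},\qquad H=h_0-n\ell_\alpha,\qquad F=f_n-xf_{n-1}.$$
The sum for $[E,F]$ telescopes to $H$, so these operators form an $\mathfrak{sl}_2$-triple on $W[x]/(x^M)$ for every $M\ge1$. We have $Fw=0$ and $Hw=-\lambda w$ for some $\lambda$.

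Modulo $x^M$, the operator $E$ is a finite sum of commuting locally nilpotent operators. By (13), $\lambda\in\mathbb N$ and $E^{\lambda+1}w\equiv0\pmod{x^M}$. The exponent does not depend on $M$, so $E$ is nilpotent in $S((x))$. Hence so is
$$e[x]=x^nE+\sum_{i>-n}e_ix^{-i},$$
because the last sum has finitely many nonzero terms in $S((x))$, all of them nilpotent.

Let $N\ge1$ be least with $e[x]^Nw=0$. By (12) and (14),
$$[f_i,Y_W(v_N,x)]=x^iY_W(f_0v_N+if_1v_N,x).$$
Taking $i=n$ and $i=n-1$, and using (14) and (15), we obtain
$$[F,e[x]^N]=N(\ell_\alpha-N+1)\,x^n\,e[x]^{N-1}.$$
The left side kills $w$, while $e[x]^{N-1}w\ne0$. So $N=\ell_\alpha+1$. Thus $\ell_\alpha\in\mathbb N$, and $e[x]^{\ell_\alpha+1}$ kills a spanning set of $W$. ∎

### Proof of (c)

If $W\neq0$ is integrable, Lemma 3 for a long root gives $\ell\in\mathbb N$.

Now let $\ell\in\mathbb N$. We check that $J$ is an ideal. Since $Tv_N=Ne_{-2}v_{N-1}$, the commutation relations give
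$$h_{-1}v_N=e_{-1}^Nh_{-1}\mathbf 1+2Tv_N,\qquad e_{-1}f_0v_N=-Ne_{-1}^Nh_{-1}\mathbf 1-(N-1)Tv_N .$$
Hence $(N+1)Tv_N=(Nh_{-1}+e_{-1}f_0)v_N$. So the submodule $J$ is $T$-stable, and it is an ideal by skew-symmetry.

By Lemma 3 and (15), a restricted module $W$ of level $\ell$ is integrable if and only if $Y_W$ kills all the generators $v_{\ell_\alpha+1}$ of $J$. By (3), $\ker Y_W$ is an $\mathcal L^0$-submodule. So this happens if and only if $Y_W$ factors through $V/J=V^{\rm int}$. ∎
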